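\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\tP}{\widetilde{\Pi}}
\newcommand{\tF}{\widetilde{\Phi}}
\newcommand{\dist}{\mathrm{dist}}

\title{Uniform asymptotics of equivariant Szeg\"{o} kernels\\ for torus actions, without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a torus acting on a positive line bundle over a complex projective manifold, with nowhere vanishing moment map. The weight components of the Szeg\"{o} kernel are known to have asymptotic expansions along rays transverse to the moment map. We determine their asymptotics with no transversality assumption, uniformly over all weights and all points. The expansion holds to all orders and its remainders are relative, so it stays meaningful where the kernel is arbitrarily small. The leading term is the product of a Gaussian factor and a Poisson probability.
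\end{abstract}

\section{Introduction}

Let $(A,h)$ be a Hermitian holomorphic line bundle on a connected complex projective manifold $M$ of dimension $d\ge 1$, with curvature $-2i\omega$ for a K\"{a}hler form $\omega$. Let $Y$ be the complement of the zero section in $A^\vee$, let $\rho:Y\to\R_+$ be the squared norm, and let $X=\{\rho=1\}$. We write $\pi$ for the projection to $M$, and give $X$ the volume form $(2\pi)^{-1}\alpha\wedge\pi^*(\omega^d/d!)$, where $\alpha$ is the connection form. The Hardy space $H(X)$ is the Hilbert sum of the spaces $H_k(X)\cong H^0(M,A^{\otimes k})$, whose reproducing kernels satisfy $\Pi_k(x,x)\sim(k/\pi)^d$.

Suppose that the compact torus $\T=\T^g$ acts on $(A,h)$ by holomorphic unitary bundle automorphisms. The action on $Y$ extends to $\T_\C=(\C^*)^g$. We identify $\mathfrak t$ and $\mathfrak t^\vee$ with the Euclidean space $\R^g$, and put $y_\xi=e^{\xi/2}\cdot y$ for $\xi\in\mathfrak t$. The moment map $\Phi:M\to\mathfrak t^\vee$, which we also view as a function on $X$, is given by $\langle\Phi(x),\xi\rangle=\frac{d}{ds}\big|_{0}\rho(x_{s\xi})$. Our only hypothesis is
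$$\mathbf 0\notin\Phi(M).$$
Then, for every $\varpi\in\Z^g$, the space
$$\widetilde H_\varpi(X)=\{s\in H(X):\ s(t\cdot x)=t^\varpi s(x)\ \text{ for all } t\in\T,\ x\in X\}$$
is finite-dimensional. Let $\tP_\varpi$ be its reproducing kernel. These are the conventions of Paoletti \cite{p1}, our $t\cdot x$ being the action of $t^{-1}$ there. For $\varpi\ne\mathbf 0$ we set
$$X_\varpi=\{x\in X:\Phi(x)\in\R_+\varpi\},\qquad \lambda=\|\varpi\|/\|\Phi(x)\|\quad(x\in X_\varpi).$$

Theorems 2 and 4 of \cite{p1} give expansions of $\tP_{k\varpi}$ near $X_\varpi$ as $k\to+\infty$, provided that $\varpi$ is fixed and $\Phi$ is transverse to $\R_+\varpi$. The order of growth on $X_\varpi$ is then $k^{d+(1-g)/2}$. In the present paper the weight tends to infinity in an arbitrary manner, the point moves freely with it, and transversality is dropped. Two examples on $\mathbb P^2$, where $X=S^5$, show what has to be accounted for.

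Let first $\T^2$ act by $(t_1Z_0,t_2Z_1,t_1t_2Z_2)$, an action considered in \cite{p1}, and let $\varpi=(k,k)$. Then $X_\varpi=\{|Z_0|=|Z_1|\}$ and
$$\tP_\varpi(Z,Z)=\frac1{\pi^2}\sum_{a=0}^k\frac{(k+a+2)!}{a!^2\,(k-a)!}\,|Z_0Z_1|^{2a}|Z_2|^{2(k-a)}.$$
This has order $k^{3/2}$ at a general point of $X_\varpi$, but order $k^2$ at $(0,0,1)$, where transversality fails. All intermediate orders occur nearby.

Next let $\T^1$ act by $(t^5Z_0,t^6Z_1,t^7Z_2)$, so that $X_k=X$ for $k>0$. If $k\equiv2\pmod 5$, then $\tP_k$ vanishes at $(1,0,0)$. Close to this point, an expansion with additive remainders, even $O(k^{-\infty})$, cannot determine the size of $\tP_k$. For this reason we look for \emph{relative} remainders.

Our first statement reduces the problem to points of $X_\varpi$.

\begin{defn}
For $x\in X$ and $b\in\mathfrak t^\vee$, let $I_x(b)=\sup\{\langle b,\xi\rangle:\rho(x_\xi)\le1\}\in[0,+\infty]$.
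\end{defn}

\begin{thm}\label{thm:red}
Let $x\in X$ and $\varpi\in\Z^g\setminus\{\mathbf0\}$. If $I_x(\varpi)=+\infty$, then $\tP_\varpi(\cdot,x)=0$. Otherwise there is $x^*\in X_\varpi\cap\overline{\T_\C\cdot x}$ such that
$$\tP_\varpi(\cdot,x)=e^{-I_x(\varpi)/2}\,\tP_\varpi(\cdot,x^*),\qquad I_x(\varpi)\ge c\,\|\varpi\|\,\dist(x,x^*)^2,$$
where $c>0$ is independent of $x$ and $\varpi$.
\end{thm}

The identity is an instance of a familiar principle \cite{kn}, \cite{gs1}, \cite{zz}. What we need in addition is the uniformity of the lower bound.

\begin{defn}
Let $\mathcal E_l$ be the real vector space of $\T$-invariant kernels $F(y,y')=\sum F_{ab}\,s_a(y)\overline{s_b(y')}$, where $(s_a)$ is an orthonormal basis of $H_l(X)$ and $(F_{ab})$ is Hermitian. We call $F$ \emph{positive} if $(F_{ab})$ is positive definite. If $P$ is a formal sum of elements of the spaces $\mathcal E_l$, then $P_\varpi$ denotes its component of weight $\varpi$ in $y$; this is a finite sum. For $s\in\Z$, let $\phi_s$ be the power series
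$$\phi_s(u)=s!\,(1-u)^{-s-1}\quad(s\ge0),\qquad\phi_s(u)=(1-u)^{-s-1}\log(1-u)\quad(s<0).$$
\end{defn}

\begin{thm}\label{thm:full}
For every $N\ge1$ there exist integers $q,D$, a constant $C$, positive kernels $B^m_l\in\mathcal E_l$ for $l=q,q+1$, and kernels $F^m_j\in\mathcal E_D$ for $1\le j<N$, all kernels depending smoothly on $m\in M$, with the following properties. Put
$$\kappa=q+\tfrac12,\qquad F_0^m=\kappa^{d+1}\pi^{-d},\qquad B^m=\tfrac12(B_q^m+B_{q+1}^m),\qquad P^m_j=F^m_j\,\phi_{d-j}(B^m).$$
\begin{enumerate}
\item For $y\in X$ we have $0\le 1-B_l^m(y,y)\le C\,\dist_M(\pi(y),\T\cdot m)^4$.
\item If $\|\varpi\|\ge C$, $x\in X_\varpi$, $m=\pi(x)$ and $y\in X$, then
$$\Big|\tP_\varpi(y,x)-\sum_{j<N}(P^m_j)_\varpi(y,x)\Big|\le C\,\|\varpi\|^{-N}\sqrt{\tP_\varpi(x,x)\,\tP_\varpi(y,y)}.$$
Moreover, the $j$-th summand is at most $C\|\varpi\|^{-j}$ times the same square root in absolute value.
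\end{enumerate}
\end{thm}

By Theorem \ref{thm:red}, the same estimates hold for every $x\in X$ with $I_x(\varpi)<+\infty$, on taking $m=\pi(x^*)$. The sum has the shape of Fefferman's expansion \cite{f}, but its phase $1-B^m$ is a polynomial and $B^m$ is positive. Positivity gives the leading term a probabilistic meaning.

\begin{defn}
Let $(w_i)$ be a finite family in a finitely generated Abelian group $\Lambda$. For $\beta\in\Lambda$ and $\mu=(\mu_i)$ with $\mu_i\ge0$, set $|\mu|=\sum\mu_i$ and
$$\PP(\mu;\beta)=e^{-|\mu|}\sum_{\mathbf n:\ \sum n_iw_i=\beta}\frac{\mu^{\mathbf n}}{\mathbf n!}.$$
This is the probability that $\sum\mathsf N_iw_i=\beta$, where the $\mathsf N_i$ are independent Poisson variables with means $\mu_i$.
\end{defn}

\begin{cor}\label{cor:poisson}
There are a finite set $\WW\subset\Z^g$ and smooth functions $a_w\ge0$ on $M$ $(w\in\WW)$, with $\sum a_ww=\Phi$, such that uniformly in $x\in X_\varpi$ as $\|\varpi\|\to+\infty$
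$$\tP_\varpi(x,x)=\left(1+O\big(\|\varpi\|^{-1}\big)\right)\frac1{\pi^d}\int_0^{+\infty}\tau^d\,\PP\big(\tau\,a(\pi(x));\varpi\big)\,d\tau.$$
\end{cor}

Here and below, a formula of this kind includes the assertion that the two sides vanish together.

We now express the leading term by local geometric data. Fix any $x_0\in X$ and put $m_0=\pi(x_0)$. Let $T_0\subset\T$ be the stabilizer of $x_0$, with Lie algebra $\mathfrak t_0$, and let $r=\dim\T/T_0$. The characters of $\T$ that are trivial on $T_0$ form a lattice $\Lambda_0\subset\mathfrak t_0^\perp$; let $v_0$ be its covolume. Let $\mathcal D(m_0)^2$ be the determinant of the quadratic form $\|\xi_M(m_0)\|^2$ on $\mathfrak t_0^\perp\cap\ker\Phi(m_0)$, in an orthonormal basis.

Choose holomorphic coordinates $z$ centered at $m_0$ which are unitary at $m_0$ and linearize $T_0$. Split them into blocks $z_\gamma$, on which $T_0$ acts by the character $\gamma$, and let $\Gamma\subset\widehat T_0$ be the set of non-trivial characters that occur.

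\begin{defn}
A \emph{system of intensities} is a family $c=(c_\gamma)_{\gamma\in\Gamma}$ of functions near $m_0$ such that
$$c_\gamma=\|z_\gamma\|^2\big(1+O(\|z\|)\big),\qquad\sum_{\gamma\in\Gamma} c_\gamma\,\gamma=\Phi|_{\mathfrak t_0}\ \text{ in }\mathfrak t_0^\vee.$$
\end{defn}

\begin{thm}\label{thm:explicit}
Systems of intensities exist. For any one of them there is a neighborhood $U$ of $m_0$ such that, uniformly for large $\|\varpi\|$ and $x\in X_\varpi$ with $m=\pi(x)\in U$,
$$\tP_\varpi(x,x)=\left(\frac\lambda\pi\right)^{d}\frac{(2\pi\lambda)^{(1-r)/2}\,v_0}{\|\Phi(m_0)\|\,\mathcal D(m_0)}\ \PP\big(\lambda\,c(m);\varpi|_{T_0}\big)\left(1+O\big(\|z(m)\|+\lambda^{-1/2}\big)\right).$$
\end{thm}

No relation between $\|z\|$ and $\lambda$ is required. Since $X$ is compact, Theorems \ref{thm:red} and \ref{thm:explicit} give an asymptotic equivalent of $\tP_{\varpi_n}(x_n,x_n)$ along a subsequence of any sequence $(x_n,\varpi_n)$ with $\|\varpi_n\|\to+\infty$.

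At $x=x_0$ the factor $\PP$ is $1$ if $\varpi|_{T_0}$ is trivial, and $0$ otherwise. If in addition $T_0$ is finite, then $r=g$ and $v_0=|T_0|$, and we recover the leading term in Theorem 2 of \cite{p1}. In the first example, with $x_0=(0,0,1)$, the two intensities have a common value $c$, and the main term is $(\lambda/\pi)^2e^{-2\lambda c}\sum_{a\ge0}(\lambda c)^{2a}/a!^2$.

\begin{rem}
The term $\lambda^{-1/2}$ in the remainder cannot be improved in this generality. In the second example we may take $c_\gamma=|z_\gamma|^2$. For fixed $k\equiv2\pmod5$ and $z\to0$ we then have $\PP\sim\lambda|z_2|^2+\lambda^2|z_1|^4/2$. Along $z_2=\sqrt\lambda\,z_1^2$, the admissible change of coordinates $z_2\mapsto z_2+z_1^2$ multiplies this by $1+\frac43\lambda^{-1/2}+O(\lambda^{-1})$.
\end{rem}

The order of magnitude has a global description. Let $G_x$ be the matrix of the quadratic form $\|\xi_M(m)\|^2+\langle\Phi(m),\xi\rangle^2$ on $\mathfrak t$, where $m=\pi(x)$.

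\begin{cor}\label{cor:size}
There are $C>0$ and an integer $\ell\ge1$ such that for all $\varpi\ne\mathbf0$ and $x\in X_\varpi$
$$\tP_\varpi(x,x)\le C\,\lambda^{d+1/2}\det(1+\lambda G_x)^{-1/2},$$
and the opposite inequality holds, with $C^{-1}$ in place of $C$, whenever $\varpi\in\ell\,\Z^g$.
\end{cor}

Given an arbitrary linearized torus action, the hypothesis $\mathbf0\notin\Phi(M)$ becomes true once the structure circle is adjoined to $\T$. Thus our results also describe the weight spaces of $H^0(M,A^{\otimes k})$, for all weights and with no condition on the moment map.

We close with a comparison to earlier work. The results of \cite{p1} were extended to non-Abelian groups in \cite{p2} and to CR manifolds in \cite{shen}, in both cases under a transversality assumption. At a fixed level $k$, the invariant kernel at a regular value is studied in \cite{mz}, and circle actions near a regular value in \cite{zz} and \cite{ioos}. Two works are closest to ours. For toric manifolds, where weight spaces are at most one-dimensional, Song and Zelditch \cite{soz} obtained asymptotics up to the boundary of the polytope by combining stationary phase with Bargmann--Fock models. Galasso \cite{gal} recently obtained scaling limits at a singular point of the zero locus of the moment map, with leading term an integral over the stabilizer. His representation is fixed, his displacements are $O(k^{-1/2})$, and his remainders are additive. On the other hand he allows non-Abelian groups, which we do not treat: our proof of the key localization estimate, Lemma \ref{lem:conc}, uses commutativity.

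\section{Preliminaries}

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. Constants never depend on the point or on $\varpi$. Distances in $Y$ refer to the K\"{a}hler form $\frac i2\partial\bar\partial\rho$.

\subsection{The Hardy space}

The algebraic sum $\bigoplus_kH_k(X)$ is a finitely generated ring of holomorphic functions on $Y$. Choose generators $Z_1,\dots,Z_n$, of degrees $l_j\ge1$ and weights $w_j$. Then $Z:Y\to\C^n\setminus\{0\}$ is a closed embedding, and $\rho\asymp\sum|Z_j|^{2/l_j}$.

The weights of $H_k(X)$ lie in $k\Phi(M)$ \cite{gs1}, and $\Phi(M)$ is convex \cite{gs0}. Hence all the weights of positive degree lie in one open half-space, and $\widetilde H_\varpi(X)$ only involves degrees $k\asymp\|\varpi\|$.

We use two standard analytic facts. The first is the H\"{o}rmander--Kodaira estimate (see \cite{mm}): if $k$ is large and $u\in\mathcal C^\infty(X)$ has degree $k$ and is orthogonal to $H_k(X)$, then
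\begin{equation}\label{eq:gap}
\|u\|^2\le Ck^{-1}\|\bar\partial_bu\|^2.
\end{equation}

The second is the expansion of $\Pi_k$ \cite{bs}, \cite{z}, \cite{ks}, \cite{bbs}. There are invariant $b_j\in\mathcal C^\infty(M)$, with $b_0=\pi^{-d}$, such that $\Pi_k(y,y)\sim\sum_jb_jk^{d-j}$ in $\mathcal C^\infty(X)$. Let $\mathbf e$ be a local holomorphic section of $Y$, and write $\rho(\mathbf e(z))=e^{\varphi(z)}$. Near the diagonal,
\begin{equation}\label{eq:offdiag}
\Pi_k\big(\mathbf e(z),\mathbf e(z')\big)=e^{k\varphi(z,z')}\sum_{j<N}k^{d-j}b_j(z,z')+O\big(k^{d-N}e^{k(\varphi(z)+\varphi(z'))/2}\big),
\end{equation}
and $2\Re\varphi(z,z')\le\varphi(z)+\varphi(z')$. Here $\varphi(z,z')$ and $b_j(z,z')$ are \emph{almost sesquiholomorphic} extensions from the diagonal, which means that their $\bar z$- and $z'$-derivatives vanish to infinite order there. The Taylor series of such a function at a diagonal point is determined by its restriction to the diagonal. Finally, for $\delta<1/2$, we have $\Pi_k(y,y')=O(k^{-\infty})$ when $\dist_M(\pi y,\pi y')\ge k^{-\delta}$.

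\subsection{The geometric setting}

Put $\tF=\rho\cdot(\Phi\circ\pi)$ on $Y$, and $f_y(\xi)=\rho(y_\xi)$. Then $\nabla f_y(\xi)=\tF(y_\xi)$, and the Hessian of $f_y$ at $\xi$ is the quadratic form $\eta\mapsto\|\eta_Y(y_\xi)\|^2$. Since $Z$ is an immersion, on $X$ we have
\begin{equation}\label{eq:hess}
\|\eta_Y\|^2=\|\eta_M\|^2+\langle\Phi,\eta\rangle^2\asymp\sum_j|Z_j|^2\langle w_j,\eta\rangle^2.
\end{equation}
Let $J(y)=\{j:Z_j(y)\ne0\}$. Let $\mathcal C_y$ be the convex cone generated by the $w_j$ with $j\in J(y)$, let $\mathcal C_y^\circ$ be its relative interior, and let $E_y$ be its span. The function $f_y$ is constant along $E_y^\perp$, and its Hessian is positive definite on $E_y$.

\begin{lem}\label{lem:leg}
$\nabla f_y:E_y\to\mathcal C_y^\circ$ is a diffeomorphism.
\end{lem}

\begin{proof}
By strict convexity, $\nabla f_y$ is a diffeomorphism onto an open subset of $E_y$. If $\langle w_j,\eta\rangle\le0$ for all $j\in J(y)$, the convex function $s\mapsto f_y(\xi+s\eta)$ is bounded as $s\to+\infty$, so that $\langle\nabla f_y(\xi),\eta\rangle\le0$. Hence the image lies in $\mathcal C_y$. Conversely, any $b\in\mathcal C^\circ_y$ is a combination of the $w_j$, $j\in J(y)$, with strictly positive coefficients. As $f_y(\xi)\ge c_y\sum_{j\in J(y)}e^{\langle w_j,\xi\rangle/l_j}$, the function $f_y-\langle b,\cdot\rangle$ attains a minimum on $E_y$.
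\end{proof}

The next three lemmas take the place of transversality.

\begin{lem}\label{lem:holder}
For all $y\in Y$ and $\xi\in\mathfrak t$ we have $\dist(y,y_\xi)\le C\|\tF(y)-\tF(y_\xi)\|^{1/2}$.
\end{lem}

\begin{proof}
There are finitely many possibilities for $J=J(y)$. We fix one, and write $E$, $\mathcal C^\circ$ for $E_y$, $\mathcal C_y^\circ$. Let $\mathcal N\subset E$ be the finite set of unit normals to the hyperplanes of $E$ spanned by some of the $w_j$, $j\in J$. We claim that whenever $J(y)=J$ and $\xi\in E$ is a unit vector,
\begin{equation}\label{eq:walls}
\|\xi_Y(y)\|^2\ge c\min_{\eta\in\mathcal N}|\langle\tF(y),\eta\rangle|.
\end{equation}

By homogeneity we may assume $y\in X$. List the $w_j$, $j\in J$, in order of decreasing $|Z_j(y)|$, and keep those that are independent of their predecessors. This gives a basis $w_{j_1},\dots,w_{j_e}$ of $E$, and $\|\xi_Y(y)\|\ge c|Z_{j_e}(y)|$ by (\ref{eq:hess}). Let $\eta\in\mathcal N$ be orthogonal to the first $e-1$ basis vectors. It is orthogonal to every $w_j$ with $|Z_j(y)|>|Z_{j_e}(y)|$, whence $\|\eta_Y(y)\|\le C|Z_{j_e}(y)|$.

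It remains to see that $|\langle\Phi,\eta\rangle|\le C\|\eta_Y\|^2$ on $X$. By compactness this needs checking only near a zero of $\eta_Y$. Such a point lies over a critical point of the Morse--Bott function $\langle\Phi,\eta\rangle$ with critical value $0$. Near it, the function is bounded by a multiple of its squared gradient, hence of $\|\eta_M\|^2$. This proves (\ref{eq:walls}).

By Lemma \ref{lem:leg}, a path $b(s)$ in $\mathcal C^\circ$ lifts to a path $y_{\xi(s)}$. By (\ref{eq:walls}), the speed of the lift is
$$\tfrac12\langle\dot b,(f_y'')^{-1}\dot b\rangle^{1/2}\le C\,\|\dot b\|\sum_{\eta\in\mathcal N}|\langle b,\eta\rangle|^{-1/2}.$$
Let $b_0,b_1\in\mathcal C^\circ$ be at distance $\epsilon>0$. Fix once and for all $v\in\mathcal C^\circ$ orthogonal to no element of $\mathcal N$. For some $l\in\{1,\dots,|\mathcal N|+1\}$, the point $b_2=b_0+l\epsilon v$ satisfies $|\langle b_2,\eta\rangle|\ge\frac\epsilon2|\langle v,\eta\rangle|$ for all $\eta\in\mathcal N$, because each $\eta$ excludes at most one $l$. The segments from $b_2$ to $b_0$ and to $b_1$ have length $O(\epsilon)$. Every affine function $\chi$ satisfies $\int_0^1|\chi(s)|^{-1/2}ds\le C|\chi(0)|^{-1/2}$, so the lifts of these segments have length $O(\epsilon^{1/2})$.
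\end{proof}

\begin{lem}\label{lem:sep}
If $x,x'\in X_\varpi$, then $\dist(x',\T\cdot x)\le C\,\dist(x',\T_\C\cdot x)^{1/4}$.
\end{lem}

\begin{proof}
For $s>0$, let $x(s)=x_{\xi(s)}$, with $\xi(s)\in E_x$, be the point at which $\tF=s\Phi(x)$. Thus $x(1)=x$. The Hessian $f_x''$ at $\xi(s)$ has norm $O(\rho(x(s)))=O(s)$, so that
$$\frac d{ds}\rho(x(s))=s\,\big\langle\Phi(x),(f_x'')^{-1}\Phi(x)\big\rangle\ge c.$$
After moving $x$ in its $\T$-orbit, suppose that $\dist(x',x_\xi)\le\epsilon$ with $\epsilon$ small. Write $\Phi(x')=s\Phi(x)$. Lemma \ref{lem:holder}, applied to $x_\xi$ and $x(s)$, gives $\dist(x',x(s))\le C\epsilon^{1/2}$. Hence $|\rho(x(s))-1|\le C\epsilon^{1/2}$, and so $|s-1|\le C\epsilon^{1/2}$. Applying the same lemma once more, $\dist(x(s),x)\le C\epsilon^{1/4}$.
\end{proof}

\begin{lem}\label{lem:loj}
There are integers $D_0,L\ge1$ with the following property. For $x\in X$, let $\mathcal J_x$ be the space of polynomials on $\C^n$ of degree at most $D_0$ that vanish on $Z(\T_\C\cdot x)$. Then for all $x,y\in X$
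$$\dist(y,\T_\C\cdot x)^L\le C\max\big\{|p(Z(y))|:\ p\in\mathcal J_x,\ \|p\|=1\big\}.$$
\end{lem}

\begin{proof}
Let $V_x\subset\mathbb P^n$ be the closure of $Z(\T_\C\cdot x)$, with its reduced structure. Up to a diagonal matrix, $V_x$ depends only on $J(x)$. Hence all the $V_x$ lie in a finite union $\mathcal H$ of Hilbert schemes, which is projective. For $D_0$ large, the degree $D_0$ part $\mathcal J(V)$ of the ideal of $V\in\mathcal H$ cuts out $V$, and these spaces form an algebraic vector bundle on $\mathcal H$ \cite{nit}. The universal family is proper and flat, hence closed and open in the classical topology \cite{fis}. Therefore the chordal distance from $\zeta\in\mathbb P^n$ to $V$ is continuous on $\mathbb P^n\times\mathcal H$.

This distance, and the maximum of $|p(\zeta)|/\|\zeta\|^{D_0}$ over the unit sphere of $\mathcal J(V)$, are thus continuous semialgebraic functions with the same zeros on a compact semialgebraic set. By the \L ojasiewicz inequality (Corollary 2.6.7 of \cite{bcr}), a power of the first is bounded by a multiple of the second. The statement follows, since $Z$ is a closed embedding and $Z(X)$ is compact in $\C^n\setminus\{0\}$.
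\end{proof}

\subsection{Osculating kernels}

We shall use Schwarz's theorem \cite{sch}: if $\sigma=(\sigma_1,\dots,\sigma_e)$ generate the invariant polynomials of a real representation of a compact group, then every invariant smooth function has the form $G\circ\sigma$ with $G\in\mathcal C^\infty(\R^e)$. The idea of obtaining positive kernels by perturbing $\Pi_l$ comes from \cite{cd}.

\begin{lem}\label{lem:osc}
For every $\nu\ge1$ there is $D\geq 1$ such that the following holds, with $\Delta_m(y)=\dist_M(\pi(y),\T\cdot m)$ for $y\in X$.
\begin{enumerate}
\item For every real invariant $f\in\mathcal C^\infty(M)$ there is a smooth map $m\mapsto F^m\in\mathcal E_D$ with $0\le f(\pi y)-F^m(y,y)\le C_f\,\Delta_m(y)^{2\nu}$.
\item For every large $l$ there is a smooth family of positive kernels $B_l^m\in\mathcal E_l$ with $0\le1-B_l^m(y,y)\le C_l\,\Delta_m(y)^{2\nu}$.
\end{enumerate}
\end{lem}

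\begin{proof}
Let $A^{\otimes l_0}$ be very ample, let $(s_a)$ be an orthonormal basis of $H_{l_0}(X)$, and put $u=\sum|s_a|^2$. The matrix $(s_a\bar s_b/u)$ embeds $M$ equivariantly in a space of Hermitian matrices. Let $\sigma$ generate the invariant polynomials on that space; we restrict $\sigma$ to $M$. Choose $j$ so large that $u^jQ(\sigma)$ is the diagonal restriction of an element of $\mathcal E_{jl_0}$ for every real polynomial $Q$ of degree at most $2\nu$. This element depends linearly on $Q$. Put $D=jl_0$.

Write $f/u^j=G\circ\sigma$. Let $Q^m$ be the Taylor polynomial of order $2\nu-1$ of $G$ at $\sigma(m)$, minus $C\|G\|\cdot\|\,\cdot-\sigma(m)\|^{2\nu}$. Here $\|G\|$ is the $\mathcal C^{2\nu}$ norm on a ball containing $\sigma(M)$, and $C$ is the constant in Taylor's remainder estimate. As $\|\sigma(\pi y)-\sigma(m)\|\le C\Delta_m(y)$, the kernel $F^m$ with diagonal $u^jQ^m(\sigma)$ proves the first statement. By the open mapping theorem, applied to $G\mapsto G\circ\sigma$, we can also arrange that $\sup_m\|F^m\|\to0$ as $f\to0$ in $\mathcal C^\infty(M)$.

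Apply this to $f_l(\pi y)=\big((l/\pi)^d-\Pi_l(y,y)\big)/\Pi_{l-D}(y,y)$, which tends to $0$ in $\mathcal C^\infty(M)$. Call the resulting kernels $F^{l,m}$, and set
$$B_l^m(y,y')=(\pi/l)^d\,\big[\Pi_l(y,y')+F^{l,m}(y,y')\,\Pi_{l-D}(y,y')\big].$$
The required inequalities follow at once. As an operator on $H_l(X)$, the second summand in brackets is $\sum F^{l,m}_{ab}\,S_a\Pi_{l-D}S_b^*$, where the $S_a$ are the multiplications by a fixed basis of $H_D(X)$. Its norm therefore tends to $0$ uniformly in $m$, so $B_l^m$ is positive for large $l$.
\end{proof}

\subsection{Some probability}

Let $(w_i)$ be a finite family in a finitely generated Abelian group $\Lambda$, and write $W\mathbf n=\sum n_iw_i$. We call $\mu$ \emph{balanced} for $\beta\in\Lambda$ if $\sum\mu_iw_i=\beta$ in $\Lambda\otimes\R$. From the definition of $\PP$,
\begin{equation}\label{eq:dP}
\partial_{\mu_i}\PP(\mu;\beta)=\PP(\mu;\beta-w_i)-\PP(\mu;\beta).
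\end{equation}
The decomposition used in the next proof is borrowed from the proximity theorems of integer programming \cite{cgst}.

\begin{lem}\label{lem:poisson}
Suppose that $\mu$ is balanced for $\beta$ and $\PP(\mu;\beta)>0$. Let $\E$ denote expectation conditional on $W\mathsf N=\beta$, and put $\delta=\mathsf N-\mu$. Then, with constants independent of $\mu$ and $\beta$:
\begin{enumerate}
\item $\E|\delta_i|^j\le C_j(1+\mu_i)^{j/2}$ for every $j\ge1$;
\item $|\E\,\delta_i|\le C$;
\item $\mu^\alpha\left|\dfrac{\PP(\mu;\beta-W\alpha)}{\PP(\mu;\beta)}-1\right|\le C_\alpha(1+|\mu|)^{|\alpha|-1}$ for every multi-index $\alpha\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The real kernel of $W$ meets each closed orthant in a rational polyhedral cone. Hence there is a finite set $\mathcal U$ of non-zero integer vectors with $Wu=0$ in $\Lambda$, such that every $v$ in the real kernel can be written as $v=\sum_{u\in\mathcal U}c_uu$ with $c_u\ge0$ and $|v_i|=\sum c_u|u_i|$ for all $i$.

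To prove 1, we may assume $\mu_i>0$. Let $\mathbf n$ have positive probability, with $W\mathbf n=\beta$ and $|n_i-\mu_i|\ge t$. Decompose $v=\mathbf n-\mu$ as above. Some $u$ with $u_i\ne0$ has $c_u\ge t/C_1$. Put $l=\lfloor t/2C_1\rfloor$ and $\mathbf n'=\mathbf n-lu$. In passing from $\mathbf n$ to $\mathbf n'$, each coordinate moves toward its mean, and at most half of the way. Each unit step in the $j$-th coordinate therefore multiplies the Poisson probability by at least $1+|v_j|/2\mu_j$. So $\mathbf n'$ is at least $(1+t/2\mu_i)^l$ times as likely as $\mathbf n$. Also $W\mathbf n'=\beta$, and $\mathbf n\mapsto\mathbf n'$ is at most $|\mathcal U|$-to-one. The conditional probability of $|\delta_i|\ge t$ is thus at most
$$|\mathcal U|\,(1+t/2\mu_i)^{-l}\le C\,e^{-ct^2/(\mu_i+t)}\qquad(t\ge4C_1),$$
which implies 1.

Next, shifting the index of summation gives
\begin{equation}\label{eq:fact}
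\E\prod_j\prod_{l=0}^{\alpha_j-1}(\mu_j+\delta_j-l)=\mu^\alpha\,\frac{\PP(\mu;\beta-W\alpha)}{\PP(\mu;\beta)}.
\end{equation}
Decompose $v=\E\delta$, and consider a vector $u$ with $c_u>0$. Let $\mu_*$ be the least $\mu_j$ with $u_j\ne0$. If $\mu_*\le1$, then $c_u\le C$ by 1. Otherwise apply (\ref{eq:fact}) to the positive and negative parts $\alpha=u^\pm$, and divide by $\mu^\alpha$. The two right-hand sides agree. By 1 and H\"{o}lder's inequality, the left-hand sides are $1+\sum_ju_j^\pm v_j/\mu_j+O(1/\mu_*)$. Hence $\sum_ju_jv_j/\mu_j=O(1/\mu_*)$. All terms of this sum are non-negative, and one is at least $c_u/\mu_*$. So again $c_u\le C$, and 2 follows.

Finally, 3 follows by expanding the left-hand side of (\ref{eq:fact}), using 2 for the terms linear in $\delta$ and 1 for the others.
\end{proof}

\section{Proof of Theorem \ref{thm:red}}

\begin{proof}
If $\varpi\notin\mathcal C_x$, every monomial of weight $\varpi$ in the $Z_j$ vanishes at $x$, so $\tP_\varpi(\cdot,x)=0$. If $\varpi\in\mathcal C_x$, then $I_x(\varpi)<+\infty$, because each $\langle w_j,\xi\rangle$ with $j\in J(x)$ is bounded above on $\{f_x\le1\}$. In the former case $I_x(\varpi)=+\infty$: there is $\eta$ with $\langle\varpi,\eta\rangle>0$ and $\langle w_j,\eta\rangle\le0$ for $j\in J(x)$, and $f_x$ is non-increasing in the direction $\eta$.

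Let first $b\in\mathcal C_x^\circ$. By Lemma \ref{lem:leg} and the intermediate value theorem, there is $\xi$ such that $x'=x_\xi\in X$ and $\Phi(x')\in\R_+b$. By convexity $I_x(b)=\langle b,\xi\rangle$, and $f_x\le1$ on the segment $[0,\xi]$. Since $l_j\ge1$, the lower bound in (\ref{eq:hess}) persists on $\{\rho\le1\}$. With $t_j=\langle w_j,\xi\rangle$, Taylor's formula and $f_x(0)=f_x(\xi)$ give
\begin{align*}
\langle\Phi(x'),\xi\rangle&=\int_0^1(1-s)\,\|\xi_Y(x'_{-s\xi})\|^2\,ds\ \ge\ c\sum_j|Z_j(x')|^2\big(e^{-t_j}-1+t_j\big)\\
&\ge c\sum_j|Z_j(x')|^2\big(e^{-t_j/2}-1\big)^2=c\,\|Z(x)-Z(x')\|^2.
\end{align*}
Hence $I_x(b)\ge c\|b\|\,\dist(x,x')^2$.

For $\varpi\in\mathcal C_x$, apply this to $b_\epsilon=\varpi+\epsilon\Phi(x)\in\mathcal C_x^\circ$, obtaining $\xi_\epsilon$. Since $\langle\Phi(x),\cdot\rangle\le0$ on $\{f_x\le1\}$, we have
$$I_x(b_\epsilon)\le\langle\varpi,\xi_\epsilon\rangle\le I_x(\varpi).$$
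As $I_x$ is lower semicontinuous, $\langle\varpi,\xi_\epsilon\rangle\to I_x(\varpi)$ for $\epsilon\to0$. Let $x^*$ be a limit point of $x_{\xi_\epsilon}$. Then $x^*\in X_\varpi$, the inequality passes to the limit, and $s(x^*)=e^{I_x(\varpi)/2}s(x)$ for all $s\in\widetilde H_\varpi(X)$.
\end{proof}

Since $\tP_\varpi(x^*,x^*)\le\sum_{k\le C\|\varpi\|}\Pi_k(x^*,x^*)$, we obtain in particular
\begin{equation}\label{eq:gauss}
\tP_\varpi(y,y)\le C\|\varpi\|^{d+1}e^{-c\|\varpi\|\,\dist(y,X_\varpi)^2}\qquad(y\in X).
\end{equation}

\section{Proof of Theorem \ref{thm:full}}

For $x\in X_\varpi$ put $K=\tP_\varpi(\cdot,x)$, so that $\|K\|^2=\tP_\varpi(x,x)$. The main point is that $K$ concentrates on the orbit of $x$ relative to its own norm, however small that norm may be.

\begin{lem}\label{lem:conc}
There is $\delta\in(0,1/2)$ such that, uniformly in $x\in X_\varpi$,
$$\int_{\dist(y,\T\cdot x)\ge\|\varpi\|^{-\delta}}|K(y)|^2\,dV_X(y)=O\big(\|\varpi\|^{-\infty}\big)\,\|K\|^2.$$
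\end{lem}

\begin{proof}
Let $p\in\mathcal J_x$ have norm $1$, and regard it as a function on $X$. For $s\in\bigoplus_kH_k(X)$ and $j\ge1$,
$$\langle s,\bar p^{\,j}K\rangle=\langle p^js,K\rangle=\int_\T t^{-\varpi}\,(p^js)(t\cdot x)\,dt=0.$$
Thus $\bar p^{\,j}K\perp H(X)$. For fixed $j$ and large $\|\varpi\|$, all Fourier components of $\bar p^{\,j}K$ have degree at least $c\|\varpi\|$. Applying (\ref{eq:gap}) to each of them and summing,
$$\|p^jK\|^2\le\frac C{\|\varpi\|}\,\big\|j\,\bar p^{\,j-1}K\,\bar\partial_b\bar p\big\|^2\le\frac{Cj^2}{\|\varpi\|}\,\|p^{j-1}K\|^2.$$
Hence $\|p^jK\|^2\le C_j\|\varpi\|^{-j}\|K\|^2$ for every $j$. It follows that the set where some element of an orthonormal basis of $\mathcal J_x$ exceeds $\|\varpi\|^{-1/4}$ in modulus contributes $O(\|\varpi\|^{-\infty})\|K\|^2$ to $\int|K|^2$. So does the set where $\dist(y,X_\varpi)\ge\|\varpi\|^{-1/4}$, by (\ref{eq:gauss}) and the inequality $|K(y)|^2\le\tP_\varpi(y,y)\|K\|^2$.

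If $y$ lies in neither set, it is within $\|\varpi\|^{-1/4}$ of some $x'\in X_\varpi$. By Lemma \ref{lem:loj}, $\dist(x',\T_\C\cdot x)\le C\|\varpi\|^{-1/4L}$. By Lemma \ref{lem:sep}, $\dist(y,\T\cdot x)\le C\|\varpi\|^{-1/16L}$. We may take $\delta=1/17L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Put $N'=N+d$, and choose $\nu\ge2$ with $2\nu\delta\ge N+d+1$. Let $D$, $B^m_q$ and $B^m_{q+1}$ be given by Lemma \ref{lem:osc}, with $q$ so large that $A^{\otimes q}$ and $A^{\otimes(q+1)}$ are very ample. The first statement is then clear.

Let $\beta(\zeta)=(\zeta^q+\zeta^{q+1})/2$, $D^{(0)}=0$, and $D^{(j)}=D$ for $j\ge1$. Let $c_j(k)$ be the coefficient of $\zeta^k$ in $\zeta^{D^{(j)}}\phi_{d-j}(\beta(\zeta))$. The polynomial $(1-\beta(\zeta))/(1-\zeta)$ has no zeros in the closed unit disc, and equals $\kappa$ at $1$. By Darboux's method, $c_j(k)$ has a complete expansion in descending integer powers of $k$, starting with a non-zero multiple of $k^{d-j}$. In particular $c_0(k)\sim\kappa^{-d-1}k^d$. Hence there are linear combinations $f_j$ of $b_0,\dots,b_j$, with $f_0=\kappa^{d+1}\pi^{-d}$, such that
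\begin{equation}\label{eq:rewrite}
\sum_{j<N'}k^{d-j}b_j=\sum_{j<N'}c_j(k)f_j+O(k^{d-N'}),
\end{equation}
and likewise for the extensions off the diagonal. For $1\le j<N'$, let $F_j^m$ be associated to $f_j$ by Lemma \ref{lem:osc}. This defines $P^m_j$ for all $j<N'$.

Let $P_{j,k}$ be the part of degree $k$ of $P^m_j$. Writing $\phi_s=\sum_n\phi_{s,n}u^n$, we have
\begin{equation}\label{eq:Pjk}
P_{j,k}=F_j^m\sum_{qa+(q+1)b=k-D^{(j)}}\phi_{d-j,a+b}\,2^{-a-b}\binom{a+b}a\,(B_q^m)^a\,(B^m_{q+1})^b.
\end{equation}
The numerical coefficients add up to $c_j(k)$. Their absolute values add up to $O(k^{d-j})$. Indeed $\phi_{s,n}=O(n^s)$ and $a+b\asymp k$, while $\sum2^{-a-b}\binom{a+b}a$ is the probability that a random walk with steps $q$ and $q+1$ visits $k-D^{(j)}$.

The $B_l^m$ form a compact family of positive kernels, so they define a compact family of projective embeddings of $M$. As $B_l^m(y,y)\le1$ on $X$, it follows that $|B_l^m(y,y')|\le e^{-c\,\dist_M(\pi y,\pi y')^2}$. Therefore
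\begin{equation}\label{eq:schur}
|P_{j,k}(y,y')|\le Ck^{d-j}e^{-ck\,\dist_M(\pi y,\pi y')^2},\qquad\|P_{j,k}\|\le Ck^{-j},
\end{equation}
where the bound on the operator norm on $L^2(X)$ follows from Schur's test.

Put $R_k=\Pi_k-\sum_{j<N'}P_{j,k}$ and $\Omega=\{y\in X:\Delta_m(y)\le\|\varpi\|^{-\delta}\}$. We claim that for $k\asymp\|\varpi\|$
\begin{equation}\label{eq:Rk}
|R_k(y,y')|\le Ck^{-N}\qquad(y\in X,\ y'\in\Omega).
\end{equation}
If $\dist_M(\pi y,\pi y')\ge k^{-\delta}$, all the terms are $O(k^{-\infty})$. Otherwise, in one of finitely many charts, the projections $z,z'$ of $y,y'$ are within $O(k^{-\delta})$ of a point $z_1\in\T\cdot m$. The function $B_l^m(\mathbf e(z),\mathbf e(z'))-e^{l\varphi(z,z')}$ is almost sesquiholomorphic, and its diagonal restriction vanishes to order $2\nu$ at $z_1$. So it vanishes to order $2\nu$ at $(z_1,z_1)$, with derivatives bounded uniformly in $m$. The same applies to $F^m_j$, and we get
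\begin{align*}
B_l^m(\mathbf e(z),\mathbf e(z'))&=e^{l\varphi(z,z')}\big(1+O(k^{-2\nu\delta})\big),\\
F_j^m(\mathbf e(z),\mathbf e(z'))&=e^{D^{(j)}\varphi(z,z')}\big(f_j(z,z')+O(k^{-2\nu\delta})\big).
\end{align*}
Inserting these in (\ref{eq:Pjk}) yields
$$P_{j,k}(\mathbf e(z),\mathbf e(z'))=e^{k\varphi(z,z')}\big(c_j(k)f_j(z,z')+O(k^{d+1-2\nu\delta})\big).$$
Comparison with (\ref{eq:offdiag}) and (\ref{eq:rewrite}) proves (\ref{eq:Rk}).

Now write $K=\sum K_k$ with $K_k\in H_k(X)$ and $k\asymp\|\varpi\|$. By (\ref{eq:schur}) and (\ref{eq:Rk}),
$$\|R_kK_k\|\le Ck^{-N}\|K_k\|+C\|1_{X\setminus\Omega}K_k\|.$$
Since $\Omega$ is $S^1$-invariant, $\sum_k\|1_{X\setminus\Omega}K_k\|^2=\|1_{X\setminus\Omega}K\|^2$, and this is controlled by Lemma \ref{lem:conc}. Hence $\|\sum_kR_kK_k\|\le C\|\varpi\|^{-N}\|K\|$. By invariance of the kernels,
$$\sum_kP_{j,k}K_k=(P_j^m)_\varpi(\cdot,x)\in\widetilde H_\varpi(X),$$
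and this function has norm at most $C\|\varpi\|^{-j}\|K\|$ by (\ref{eq:schur}). In particular the terms with $N\le j<N'$ may be moved into the remainder. The second statement follows, because $|s(y)|\le\|s\|\,\tP_\varpi(y,y)^{1/2}$ for $s\in\widetilde H_\varpi(X)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:poisson}}

\begin{proof}
Take $N=1$ in Theorem \ref{thm:full}. Let $\WW$ be the set of weights of $H_q(X)\oplus H_{q+1}(X)$, and put $a_w(m)=\kappa^{-1}B^m_w(x,x)$ for $x$ over $m$. Then $a_w\ge0$ and $|a|=1/\kappa$, so that
$$(P^m_0)_\varpi(x,x)=\frac{\kappa^{d+1}}{\pi^d}\sum_{W\mathbf n=\varpi}\frac{(|\mathbf n|+d)!}{\mathbf n!}\,(\kappa a)^{\mathbf n}=\frac1{\pi^d}\int_0^{+\infty}\tau^d\,\PP(\tau a;\varpi)\,d\tau.$$
By the first statement of Theorem \ref{thm:full},
$$\kappa\sum_wa_we^{\langle w,\xi\rangle}=B^m(x_\xi,x_\xi)=\tfrac12\big(f_x(\xi)^q+f_x(\xi)^{q+1}\big)+O(\|\xi\|^4).$$
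Differentiating once and twice at $\xi=0$, we get
\begin{equation}\label{eq:moments}
\sum a_ww=\Phi,\qquad\sum a_w\langle w,\xi\rangle^2=\|\xi_M\|^2+\frac{q^2+(q+1)^2}{2\kappa}\,\langle\Phi,\xi\rangle^2.
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}

We keep the notation of the last proof. We shall evaluate the integral in $\tau$, then split off a Gaussian factor, and finally replace the remaining intensities by $c$.

For $\mu\in[0,+\infty)^\WW$, let $\Sigma_\mu=\sum\mu_w\,w\otimes w$. It is invertible on the span $E$ of the $w$ with $\mu_w>0$. Put
$$Q(\mu)=\langle W\mu,\Sigma_\mu^{-1}W\mu\rangle=\max_\xi\sum_w\mu_w\big(2\langle w,\xi\rangle-\langle w,\xi\rangle^2\big).$$
The maximizer $\Sigma_\mu^{-1}W\mu\in E$ is the weighted least squares solution of the system $\langle w,\xi\rangle=1$. By Cramer's rule and the Cauchy--Binet formula, it is a convex combination of the solutions of the non-singular square subsystems (see \cite{bt}). Thus
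\begin{equation}\label{eq:ls}
\|\Sigma_\mu^{-1}W\mu\|\le C\quad\text{for all }\mu.
\end{equation}
In particular $Q$ is Lipschitz. Also $\|W\mu\|^2/\|\Sigma_\mu\|\le Q(\mu)\le|\mu|$. Since $\WW$ lies in an open half-space, this gives $Q(\mu)\asymp|\mu|\asymp\|W\mu\|$.

\begin{lem}\label{lem:laplace}
Uniformly in $x\in X_\varpi$ as $\|\varpi\|\to+\infty$, with $a=a(\pi(x))$,
$$\tP_\varpi(x,x)=\left(\frac\lambda\pi\right)^d\sqrt{\frac{2\pi\lambda}{Q(a)}}\ \PP(\lambda a;\varpi)\,\big(1+O(\lambda^{-1/2})\big).$$
\end{lem}

\begin{proof}
We have $\varpi=\lambda Wa$. As in Lemma \ref{lem:leg}, for each $\tau>0$ there is a unique $\xi(\tau)$ in the span of the support of $a$ such that $\mu_w(\tau)=\tau a_we^{\langle w,\xi(\tau)\rangle}$ is balanced for $\varpi$. Then $\mu(\lambda)=\lambda a$, and
$$\PP(\tau a;\varpi)=e^{-\mathcal I(\tau)}\,\PP(\mu(\tau);\varpi),\qquad\mathcal I(\tau)=\tau|a|-|\mu(\tau)|+\langle\varpi,\xi(\tau)\rangle.$$
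If $\PP(\lambda a;\varpi)=0$, these probabilities vanish for all $\tau$ and we are done, so suppose otherwise.

Differentiating $W\mu=\varpi$ gives $\tau\xi'=-\Sigma_\mu^{-1}\varpi$. Hence
$$\mathcal I'=|a|-|\mu|/\tau,\qquad\mathcal I''=Q(\mu)/\tau^2,\qquad\mathcal I(\lambda)=\mathcal I'(\lambda)=0.$$
By (\ref{eq:ls}), $d\log\mu_w/d\log\tau$ is bounded. By (\ref{eq:dP}) and Lemma \ref{lem:poisson}, so is $\mu_w\partial_{\mu_w}\log\PP(\mu;\varpi)$ at a balanced $\mu$. With $s=\tau/\lambda$, it follows that
$$\PP(\mu(\tau);\varpi)=\PP(\lambda a;\varpi)\,e^{O(|\log s|)},\qquad Q(\mu(\tau))=\lambda\,Q(a)\,e^{O(|\log s|)}.$$
Thus $\mathcal I=\frac12\lambda Q(a)(s-1)^2(1+O(|s-1|))$ near $s=1$. Since $Q(\mu(\tau))\ge c\lambda$, we also have $\mathcal I\ge c\lambda(s-1-\log s)$ for all $s>0$. The statement now follows from Corollary \ref{cor:poisson} by Laplace's method.
\end{proof}

From now on $m$ is close to $m_0$, $z=z(m)$, and $\epsilon=\|z\|+\lambda^{-1/2}$ is small. By positivity of the $B_l^{m_0}$, we have $a_w(m_0)>0$ exactly when some element of weight $w$ in $H_q(X)\oplus H_{q+1}(X)$ is non-zero at $x_0$. These two spaces together separate the points of $X$, so such weights generate $\Lambda_0$. For $w\notin\Lambda_0$, the smooth function $a_w\ge0$ vanishes at $m_0$, and hence is $O(\|z\|^2)$.

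Let $\Gamma'$ be the set of non-trivial restrictions to $T_0$ of elements of $\WW$. It contains $\Gamma$, since $A^{\otimes q}$ is very ample. For $\gamma\in\Gamma'$ put
$$b_\gamma=\sum_{w|_{T_0}=\gamma}a_w(m).$$
By (\ref{eq:moments}), $\sum b_\gamma\gamma=\Phi(m)|_{\mathfrak t_0}$. So $\lambda b$ is balanced for $\varpi|_{T_0}$ when $x\in X_\varpi$.

\begin{lem}\label{lem:split}
Theorem \ref{thm:explicit} holds with $b$ in place of $c$.
\end{lem}

\begin{proof}
Write $\sum\mathsf N_ww=S'+S''$, where the $\mathsf N_w$ have means $\lambda a_w(m)$ and $S'$ collects the terms with $w\in\Lambda_0$. The characteristic function of $S'$, a function on $\T/T_0$, is bounded in modulus by $e^{-c\lambda\,\dist(t,1)^2}$. Fourier inversion and Taylor expansion at $t=1$ give the usual local limit theorem, with error $O(\lambda^{-(r+1)/2})$. Comparing the Gaussian density with its maximum, we get for all $u\in\Lambda_0$
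$$\mathrm{Prob}(S'=u)=\frac{v_0}{(2\pi\lambda)^{r/2}\sqrt{\det\Sigma_0}}\left(1+O\Big(\|z\|+\frac{1+\|u-\bar S'\|}{\sqrt\lambda}\Big)\right).$$
Here $\bar S'$ is the mean of $S'$, and $\Sigma_0$ is $\Sigma_{a(m_0)}$ restricted to $\mathfrak t_0^\perp$.

The event $S''\in\varpi+\Lambda_0$ has probability $\PP(\lambda b;\varpi|_{T_0})$. If this is zero, so is $\PP(\lambda a;\varpi)$. Otherwise we condition on the event and take $u=\varpi-S''$, so that $u-\bar S'=\bar S''-S''$. Lemma \ref{lem:poisson}, applied in the group $\widehat T_0$, bounds the conditional expectation of $\|S''-\bar S''\|$ by $C(1+\lambda\|z\|^2)^{1/2}$. Therefore
$$\PP(\lambda a;\varpi)=\frac{v_0}{(2\pi\lambda)^{r/2}\sqrt{\det\Sigma_0}}\,\PP(\lambda b;\varpi|_{T_0})\,\big(1+O(\epsilon)\big).$$
Finally, $Q(a(m))=Q(a(m_0))+O(\|z\|)$. By (\ref{eq:moments}), $\Sigma_0$ restricts to $\|\xi_M(m_0)\|^2$ on $\ker\Phi(m_0)$, so the cofactor formula gives $Q(a(m_0))\det\Sigma_0=\|\Phi(m_0)\|^2\mathcal D(m_0)^2$. Now apply Lemma \ref{lem:laplace}.
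\end{proof}

The numbers $b_\gamma$ and $\|z_\gamma\|^2$ need not be comparable, because of resonances among the characters. To measure the difference, for $v\in[0,1]^{\Gamma'}$, $\gamma\in\Gamma'$ and $j=1,2$ set
$$\mathfrak m^j_\gamma(v)=\sup\Big\{v^\alpha:\ \alpha\in\mathbb N^{\Gamma'},\ |\alpha|\ge j,\ \textstyle\sum\alpha_{\gamma'}\gamma'=\gamma\text{ in }\widehat T_0\Big\},$$
with $\sup\emptyset=0$. By Dickson's lemma only finitely many $\alpha$, independent of $v$, need be considered. Put $c_\gamma^0=\|z_\gamma\|^2$, with $z_\gamma=0$ for $\gamma\in\Gamma'\setminus\Gamma$.

\begin{lem}\label{lem:res}
For every $\theta>0$ with $\|z\|\le\theta\le1$,
$$|b_\gamma-c^0_\gamma|\le C\big(\theta\,c^0_\gamma+\theta^{-1}\mathfrak m^2_\gamma(c^0)\big),\qquad c^0_\gamma\le C\,\mathfrak m^1_\gamma(b).$$
\end{lem}

\begin{proof}
Choose a $T_0$-equivariant local holomorphic section $\mathbf e$ of $Y$ with $\mathbf e(0)=x_0$. Write $\kappa^{-1}B^{m_0}=\sum s_a\otimes\bar s_a$, where $(s_a)$ is a basis of $H_q(X)\oplus H_{q+1}(X)$ consisting of elements of pure degree and weight. The map $\Psi=(s_a\circ\mathbf e)$ is a $T_0$-equivariant holomorphic immersion. Let $\Psi_\gamma$ be its block of character $\gamma$. As positive definite forms, $B^m$ and $B^{m_0}$ agree up to a factor $1+O(\|z\|)$. Also $\rho(\mathbf e(z))=1+O(\|z\|)$. Hence
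\begin{equation}\label{eq:bPsi}
b_\gamma=\|\Psi_\gamma(z)\|^2\big(1+O(\|z\|)\big).
\end{equation}

The Taylor series of $\Psi_\gamma$ contains only monomials of character $\gamma$. We separate those of degree one in the non-invariant variables from the others. Each of the latter is divisible by one of finitely many monomials of character $\gamma$ and degree at least two in those variables. Therefore
$$\Psi_\gamma(z)=L_\gamma z_\gamma+O\big(\|z\|\,\|z_\gamma\|\big)+O\big(\mathfrak m^2_\gamma(c^0)^{1/2}\big)$$
for a linear map $L_\gamma$. By Theorem \ref{thm:full},
$$\|\Psi(z)\|^2=\frac1{2\kappa}\big(e^{q\varphi(z)}+e^{(q+1)\varphi(z)}\big)+O(\|z\|^4).$$
At $z=0$ we have $\varphi=0$, the complex Hessian of $\varphi$ is the identity, and $\partial_{z_\gamma}\varphi=0$ by invariance. Comparing complex Hessians in the variables $z_\gamma$ shows that $L_\gamma$ is an isometry. Together with (\ref{eq:bPsi}), this gives
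$$|b_\gamma-c^0_\gamma|\le C\Big(\|z\|\,c^0_\gamma+\big(c^0_\gamma\,\mathfrak m^2_\gamma(c^0)\big)^{1/2}+\mathfrak m^2_\gamma(c^0)\Big),$$
and the first inequality follows.

The immersion $\Psi$ has a local holomorphic left inverse near the fixed point $\Psi(0)$, which we make equivariant by averaging. So $z_\gamma$ is a holomorphic function of $\Psi$ of character $\gamma$. It is therefore bounded by a multiple of the largest of finitely many monomials of character $\gamma$ in the non-invariant components of $\Psi$. By (\ref{eq:bPsi}), this is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We first construct a system of intensities. For $z\ne0$, take $\theta=\|z\|$ in Lemma \ref{lem:res}. Then
$$\Phi|_{\mathfrak t_0}-\sum c^0_\gamma\gamma=\sum(b_\gamma-c^0_\gamma)\gamma$$
is a bounded sum of terms $O(\|z\|c^0_\gamma)\,\gamma$ and $O(\|z\|^{-1}(c^0)^\alpha)\,\gamma$, where $|\alpha|\ge2$ and $\gamma=\sum\alpha_{\gamma'}\gamma'$. In a term of the second kind we substitute this expression for $\gamma$, and note that $\|z\|^{-1}(c^0)^\alpha\le\|z\|c^0_{\gamma'}$ whenever $\alpha_{\gamma'}>0$. The whole sum thus takes the form $\sum O(\|z\|)c^0_\gamma\gamma$, which proves existence.

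Now let $c$ be any system of intensities, extended by zero to $\Gamma'$, and put $v(s)=(1-s)c+sb$ for $0\le s\le1$. Then $\lambda v(s)$ is balanced for $\varpi|_{T_0}$, and $|v(s)|=O(\|z\|^2)$. We have $v(s)\ge c^0/4$ for $s\le1/2$, and $v(s)\ge b/2$ for $s\ge1/2$. In either case Lemma \ref{lem:res} gives $c^0_\gamma\le C\mathfrak m^1_\gamma(v(s))$. Multiplying such inequalities, $\mathfrak m^2_\gamma(c^0)\le C\mathfrak m^2_\gamma(v(s))$. Taking $\theta=\epsilon$, we obtain
\begin{equation}\label{eq:bc}
|b_\gamma-c_\gamma|\le C\Big(\epsilon\,\mathfrak m^1_\gamma(v(s))+\epsilon^{-1}\mathfrak m^2_\gamma(v(s))\Big).
\end{equation}

Let $p(s)=\PP(\lambda v(s);\varpi|_{T_0})$. Where $p(s)>0$, put $r_\gamma=\PP(\lambda v(s);\varpi|_{T_0}-\gamma)/p(s)$. If $\sum\alpha_{\gamma'}\gamma'=\gamma$, the third statement of Lemma \ref{lem:poisson} reads
$$\lambda\,v(s)^\alpha\,|r_\gamma-1|\le C\big(\lambda^{-1}+|v(s)|\big)^{|\alpha|-1}\le C\epsilon^{2|\alpha|-2}.$$
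By (\ref{eq:dP}) and (\ref{eq:bc}),
$$\left|\frac{p'(s)}{p(s)}\right|\le\lambda\sum_\gamma|b_\gamma-c_\gamma|\,|r_\gamma-1|\le C\big(\epsilon+\epsilon^{-1}\epsilon^2\big)=2C\epsilon.$$
As $p$ is continuous, it vanishes either everywhere or nowhere, and $p(1)=p(0)\,e^{O(\epsilon)}$. The theorem now follows from Lemma \ref{lem:split}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:size}}

\begin{proof}
We may assume that $\|\varpi\|$ is large. Put $\mu=\lambda a$. By Lemma \ref{lem:laplace}, $\tP_\varpi(x,x)\asymp\lambda^{d+1/2}\PP(\mu;\varpi)$. List $\WW$ in order of decreasing $\mu_w$, and let $\mathcal B$ consist of the elements that are independent of their predecessors. By (\ref{eq:moments}) and the Cauchy--Binet formula,
$$\det(1+\lambda G_x)\asymp\det(1+\Sigma_\mu)\asymp\max_{\mathcal B'}\prod_{w\in\mathcal B'}\mu_w\asymp\prod_{w\in\mathcal B}(1+\mu_w),$$
where $\mathcal B'$ runs over the linearly independent subsets of $\WW$.

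Given the $\mathsf N_w$ with $w\notin\mathcal B$, the equation $W\mathsf N=\varpi$ determines the remaining ones. Hence $\PP(\mu;\varpi)\le C\prod_{\mathcal B}(1+\mu_w)^{-1/2}$, which is the upper bound.

For the lower bound, let $\Theta$ be a large constant. For some $i\in\{0,\dots,|\WW|\}$, no $\mu_w$ lies in $[\Theta^i,\Theta^{i+1})$. Put $J=\{w:\mu_w\ge\Theta^{i+1}\}$. Then $\varpi-\sum_J\mu_ww=O(\Theta^i)$. Take $\ell$ sufficiently large and divisible, depending only on $\Theta$ and $\WW$. Then $\varpi\in\ell\Z^g$ forces $\varpi$ to lie in the span of $J$, and indeed in the lattice generated by $J$. Rounding $\mu$ and correcting the discrepancy, we find $\mathbf n^0\in\Z^J$ with $W\mathbf n^0=\varpi$ and $|n^0_w-\mu_w|\le C\Theta^i$ on $J$. Here $C$ is independent of $\Theta$, so we may fix $\Theta\ge4C$.

For each $w\in J\setminus\mathcal B$, choose a non-trivial integer relation $u_w$, from a fixed finite list, between $w$ and earlier elements of $\mathcal B$. Those elements have mean at least $\mu_w$, and so belong to $J$. Consider the vectors
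$$\mathbf n^0+\sum_{w\in J\setminus\mathcal B}t_wu_w,\qquad t_w\in\Z,\quad0\le t_w\le c\sqrt{\mu_w},$$
with $c$ small. They are distinct, non-negative and supported on $J$, and they solve $W\mathbf n=\varpi$. Their coordinates in $J$ are $\mu_w+O(\sqrt{\mu_w})$, while the means outside $J$ are bounded. So each of them has probability at least $c'\prod_J\mu_w^{-1/2}$. There are at least $c'\prod_{J\setminus\mathcal B}\mu_w^{1/2}$ of them, whence $\PP(\mu;\varpi)\ge c''\prod_{\mathcal B}(1+\mu_w)^{-1/2}$.
\end{proof}

\end{document}
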